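\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\numberwithin{equation}{section}

\begin{document}

\title[Category and Postnikov sections]{The Lusternik-Schnirelmann category, the fundamental group, and Postnikov sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the inequality
$$
\cat X\le\frac{\dim X+\cd(\pi_1(X))+(k-1)\cat_kX}{k+1}
$$
holds for all connected CW complexes and all $k\ge1$. Here $\cat_kX$ is the category of the map from $X$ to its $k$-th Postnikov section. The case $k=1$ is Dranishnikov's bound. We prove a converse, which shows that these inequalities are jointly optimal for every group of finite cohomological dimension. The method also gives $\TC(X)\le\dim X+\frac12\TC(\pi_1(X))$ for topological complexity.
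\end{abstract}

\maketitle

\section{Introduction}

The {\em Lusternik-Schnirelmann category} $\cat f$ of a map $f:X\to Y$ is the least $m$ such that $X$ is a union of $m+1$ open sets on each of which $f$ is null-homotopic. One puts $\cat X=\cat 1_X$. The {\em sectional category} $\secat p$ of a fibration $p$ is defined in the same way, using open subsets of the base over which $p$ has a section. A connected CW complex satisfies $\cat X\le\dim X$, and by the theorem of Grossman and Whitehead the bound drops to $\dim X/2$ when $\pi=\pi_1(X)$ is trivial \cite{CLOT}.

Starting from a conjecture of Rudyak, Dranishnikov \cite{Dr1}, \cite{Dr2} proved that $\cat X\le\cd(\pi)+\lceil(\dim X-1)/2\rceil$, where $\cd$ is the cohomological dimension. This was refined by Oprea and Strom \cite{OS1} and by Rudyak \cite{Ru}. The best bound known to us is Dranishnikov's later theorem \cite{Dr4}:
\begin{equation}\label{old}
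\cat X\le\frac{\dim X+\cat u_X}{2}\le\frac{\dim X+\cd(\pi)}{2},
\end{equation}
where $u_X:X\to B\pi$ classifies the universal covering. Equality holds for $T^d\times\C P^a$. So an improvement for all complexes has to involve more than $\pi$ and $\dim X$.

Let $P_kX$ be the $k$-th Postnikov section of $X$, and put $\cat_kX=\cat(X\to P_kX)$. This is Fox's $k$-dimensional category \cite{Fo}, \cite{OS2}. We have $\cat u_X=\cat_1X\le\cat_2X\le\dots\le\cat X$. Schwarz \cite[Proposition 19]{Sv} (see also \cite{ADDD}) showed that
\begin{equation}\label{schwarz}
\cat X\le\cat_kX+\frac{\dim X}{k+1}.
\end{equation}
In this paper we prove, for every $k\ge1$, that
\begin{align}
\cat X+k\,(\cat X-\cat_kX)&\le\dim X,\label{A}\\
2\cat X+(k-1)(\cat X-\cat_kX)&\le\dim X+\cd(\pi)\label{B}
\end{align}
(Theorem~\ref{main}). For finite complexes $\cd(\pi)$ can be replaced by the homological dimension $\hd(\pi)$.

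For $k=1$ these are the two bounds in \eqref{old}. Inequality \eqref{A} sharpens \eqref{schwarz}, and it contains the version of \eqref{old} for $k$-connected universal coverings given in \cite{Dr4}. Inequality \eqref{B} adds a nonnegative term to the small side of Dranishnikov's estimate, and the gain is unbounded. For $X=T^d\times(S^2)^a\times(S^{k+1})^b$, $k\ge2$, it gives the exact value $d+a+b$. For this space \eqref{old} gives $d+a+b(k+1)/2$, and \eqref{schwarz} with the same $k$ gives $d+a+b+(d+2a)/(k+1)$.

Products of spheres satisfy $\sum_{k\ge1}(\cat X-\cat_kX)=\dim X-\cat X$. This suggests that all the inequalities \eqref{A} might merge into one, with this sum on the left. We prove that the opposite is true. Every nonincreasing sequence of differences $\cat X-\cat_kX$ allowed by \eqref{A} occurs, with any sufficiently large value of $\cat X$. The same holds for \eqref{B}, with any prescribed group of finite cohomological dimension (Theorem~\ref{converse}). We also show that $\cat u_X$ in \eqref{old} cannot be replaced by its cohomological lower bound, the height of the Berstein-Schwarz class.

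Inequality \eqref{A} is a case of an estimate for sectional category. Another case is $\TC(X)\le\dim X+\frac12\TC(\pi)$, which halves the group term in the bounds of \cite{Dr3} and \cite{FGLO}.

It remains to fix conventions and to describe the covers that we use. Fibrations are Hurewicz fibrations. The complexes whose category we estimate are connected and finite dimensional, and we replace them when convenient by homotopy equivalent simplicial complexes of the same dimension. Covers in which each point misses only a few sets go back to Kolmogorov and Ostrand \cite{Os}, and Dranishnikov applied them to the present problem in \cite{Dr1}. We need a version that is natural with respect to maps.

Let $K$ be a simplicial complex with linearly ordered vertices and barycentric coordinates $x_v$. For $0<\theta<1$ put
$$
O_K(\theta,v)=\Big\{x\in K\ \Big|\ \sum_{w<v}x_w<\theta<\sum_{w\le v}x_w\Big\},\qquad O_K(\theta)=\bigcup_vO_K(\theta,v).
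$$

\begin{prop}\label{cover}
i. For fixed $\theta$ the sets $O_K(\theta,v)$ are open and disjoint, and $O_K(\theta,v)$ lies in the open star $\St(v)$.

ii. A point of $K$ lies outside $O_K(\theta)$ for at most $\dim K$ values of $\theta$.

iii. If $\chi:K\to L$ is simplicial and nondecreasing on vertices, then $\chi(O_K(\theta))\subset O_L(\theta)$.
\end{prop}

\begin{proof}
A point $x$ cuts $[0,1]$ into at most $\dim K+1$ consecutive intervals, whose lengths are the nonzero $x_v$. It belongs to $O_K(\theta,v)$ exactly when $\theta$ is interior to the interval of $v$. The intervals of $\chi(x)$ are unions of adjacent intervals of $x$.
\end{proof}

\section{Generalization of Schwarz's estimate}

Joins are given Milnor's topology. We use three standard facts. A fiber-wise join of fibrations is a fibration. Over a paracompact base, $\secat p\le m$ if and only if the fiber-wise join of $m+1$ copies of $p$ has a section \cite{Sv}. If $F_i$ is $(\ell_i-1)$-connected, $\ell_i\ge0$, then $F_0*\dots*F_m$ is $(\sum\ell_i+m-1)$-connected \cite[Lemma 2.3]{Mi}.

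Schwarz estimated $\secat p$ by the connectivity of the fiber of this join. We let the factors of the join vary from simplex to simplex.

\begin{lemma}\label{join}
Let $p:E\to B$ be a surjective fibration over an $n$-dimensional simplicial complex. Suppose that for $i=0,\dots,m$ we are given open sets $U_i^1\supset\dots\supset U_i^k$ in $B$ and subspaces $E_i^1\supset\dots\supset E_i^k$ of $E$ such that $p$ restricts to a fibration $E_i^j\to U_i^j$ with $(j-1)$-connected fibers. If every point of $B$ belongs to $U_i^j$ for at least $n-m$ pairs $(i,j)$, then $\secat p\le m$.
\end{lemma}

\begin{proof}
Put $U_i^0=B$ and $E_i^0=E$. By \cite[Theorem 35]{Wh}, a simplicial complex has a subdivision whose closed stars refine any given open cover. So we may assume that every closed simplex $\sigma$ lies in $U_i^j$ for at least $n-m$ pairs $(i,j)$ with $j\ge1$. Let $\ell_i(\sigma)$ be the largest $j$ with $\sigma\subset U_i^j$. Then $\sum_i\ell_i(\sigma)\ge n-m$.

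Let $J_\sigma\to\sigma$ be the fiber-wise join of the restrictions to $\sigma$ of the fibrations $E_i^{\ell_i(\sigma)}$, $i=0,\dots,m$. Its fiber is $(n-1)$-connected, and $J_\sigma$ is a subspace of the fiber-wise join $J$ of $m+1$ copies of $E$. If $\tau$ is a face of $\sigma$, then $\ell_i(\tau)\ge\ell_i(\sigma)$ for all $i$, and hence $J_\tau\subset J_\sigma$.

By induction over the skeleta we construct a section of $J$ that takes each $\sigma$ into $J_\sigma$. The part already defined on $\partial\sigma$ lies in $J_\sigma$, and it extends over $\sigma$ because $\dim\sigma\le n$.
\end{proof}

\begin{theorem}\label{secat}
Let $f:E\to E'$ and $p':E'\to B$ be surjective fibrations, where $B$ is a CW complex and the fibers of $f$ are $(k-1)$-connected, $k\ge1$. Then
$$
\secat(p'f)\le\frac{\dim B+k\secat p'}{k+1}.
$$
\end{theorem}

\begin{proof}
Let $B$ be simplicial, $n=\dim B$, $s=\secat p'$, and $m=\lfloor(n+ks)/(k+1)\rfloor$. A partition of unity gives a map $\lambda$ from $B$ to the $s$-simplex $\Delta$ such that $p'$ has a section over the preimage of each open star. Choose distinct $\theta_0,\dots,\theta_m\in(0,1)$ and put $U_i=\lambda^{-1}O_\Delta(\theta_i)$. By Proposition~\ref{cover}, $p'$ has a section $\sigma_i$ over $U_i$, and each point lies in at least $m+1-s$ of the sets $U_i$.

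For $1\le j\le k$ put $U_i^j=U_i$ and $E_i^j=f^{-1}(\sigma_i(U_i))$. The map $E_i^j\to U_i$ is the pull-back of $f$ along $\sigma_i$. Since $(k+1)m\ge n+ks-k$, we have $k(m+1-s)\ge n-m$, and Lemma~\ref{join} applies.
\end{proof}

Conditions under which $\secat(p'f)=\secat p'$ were given earlier by Pave\v si\'c \cite{Pa}.

The {\em topological complexity} $\TC(X)$ is the sectional category of the end point fibration $X^I\to X\times X$. This fibration factors through the covering $\tilde X\times_\pi\tilde X\to X\times X$. The sectional category of that covering is denoted by $\TC^{\mathcal D}(X)$, and it is at most $\TC(\pi)=\TC(B\pi)$ \cite{FGLO}. The fibers of $X^I\to\tilde X\times_\pi\tilde X$ have the homotopy type of $\Omega\tilde X$. Thus Theorem~\ref{secat} gives the following.

\begin{cor}\label{tc}
If $X$ is a locally finite complex with $k$-connected universal covering, then
$$
\TC(X)\le\frac{2\dim X+k\TC^{\mathcal D}(X)}{k+1}.
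$$
In particular, $\TC(X)\le\dim X+\frac12\TC^{\mathcal D}(X)$ for every locally finite complex $X$.
\end{cor}

The bound in \cite{FGLO} is $\TC^{\mathcal D}(X)+\lfloor2\dim X/(k+1)\rfloor$. The last inequality of the corollary is an equality for the product of $\C P^a$ with an orientable surface of genus at least $2$.

\section{The main result}

\begin{lemma}\label{covering}
Let $\tilde K\to K$ be a principal $\pi$-bundle over a CW complex, with $\pi$ discrete. Its sectional category is at most $\cd(\pi)$. If $K$ is finite and $\pi$ is finitely presented, it is at most $\hd(\pi)$.
\end{lemma}

\begin{proof}
The sectional category is at most the category of a classifying map $K\to B\pi$, and $\cat B\pi=\cd(\pi)$ \cite{EG}, \cite{Sta}, \cite{Swan}. This proves the first claim.

For the second, let $h=\hd(\pi)<\infty$. If $h\le1$, then $\cd(\pi)=h$, since finitely presented flat modules are projective. Let $h\ge2$. A countable group satisfies $\cd(\pi)\le h+1$ \cite[Theorem 4.6]{Bi}, so by \cite{EG} we can choose $B=B\pi$ of dimension at most $h+1$. The image of $K$ lies in a finite subcomplex $B_0$, and it suffices to deform $B_0$ into $B^{(h)}$.

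Let $C_*$ be the cellular chain complex of the universal covering of $B$. The only obstruction to the deformation lies in $H^{h+1}(B_0;\pi_{h+1}(B,B^{(h)}))$, and $\pi_{h+1}(B,B^{(h)})=C_{h+1}$. It is represented by the cochain that sends each $(h+1)$-cell of $B_0$ to itself. The map $\partial:C_{h+1}\to C_h$ is injective, and its cokernel is flat because $\hd(\pi)=h$. If a quotient $F/R$ of a free module is flat, then any finite subset of $R$ is fixed pointwise by some homomorphism $F\to R$ \cite[Theorem 4.23]{La}. Hence there is a homomorphism $\alpha:C_h\to C_{h+1}$ with $\alpha\partial x=x$ for all $(h+1)$-cells $x$ of $B_0$. The obstruction cochain is the coboundary of the restriction of $\alpha$.
\end{proof}

Let $X$ be a simplicial complex with fundamental group $\pi$. Let $E_k$ be the space of pairs $(x,\gamma)$, where $x\in X$ and $\gamma$ is a path in $P_kX$ from the base point to the image of $x$. The space $E_k$ is $k$-connected, and the projection $p_k:E_k\to X$ is a fibration with $\secat p_k=\cat_kX$. Replacing $\gamma$ by its homotopy class gives a fibration $\rho:E_k\to\tilde X$ onto the universal covering.

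To use $\tilde X$ and $E_k$ together in Lemma~\ref{join}, we need nested sets with compatible sections. Intersecting two unrelated covers would add their losses. We avoid this by building both covers on one auxiliary polyhedron of dimension $\cat_kX$.

\begin{lemma}\label{nested}
Let $s=\cat_kX$. Let $d=\cd(\pi)$, or let $X$ be finite and $d=\hd(\pi)$, and suppose that $d<\infty$. For every $m$ there are open sets $V_i\subset U_i\subset X$, $0\le i\le m$, with sections $\tau_i:U_i\to\tilde X$ and $\sigma_i:V_i\to E_k$, such that

i. $\rho\sigma_i=\tau_i|_{V_i}$;

ii. each point lies outside at most $d$ of the sets $U_i$ and outside at most $s$ of the sets $V_i$.
\end{lemma}

\begin{proof}
Take an open cover $N_0,\dots,N_s$ of $X$ with sections $\nu_t:N_t\to E_k$, and a partition of unity $\lambda_t$ with supports in $N_t$. For $\tilde x\in\tilde X$ over $x\in N_t$, define $g_t(\tilde x)\in\pi$ by $\tilde x=g_t(\tilde x)\rho\nu_t(x)$. The formula $\tilde x\mapsto\sum_t\lambda_t(x)g_t(\tilde x)$ defines an equivariant map from $\tilde X$ to the simplicial join $\tilde K$ of $s+1$ copies of $\pi$. It is continuous, since locally it takes values in one simplex.

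We obtain a map $\phi:X\to K=\tilde K/\pi$ to an $s$-dimensional polyhedron, and $\tilde X$ is the pull-back of $\tilde K$. The join coordinates descend to functions $y_t$ on $K$ with $y_t\phi=\lambda_t$. If $X$ is finite, we replace $K$ by a finite subcomplex containing $\phi(X)$.

By Lemma~\ref{covering}, $K$ has an open cover $W_0,\dots,W_d$ by sets over which $\tilde K$ has sections. Triangulate $K$ so that every open star $\St(v)$ lies in some $W_{\chi(v)}$ and in some set $\{y_t>0\}$. Then $\chi$ is a simplicial map from $K$ to the $d$-simplex $\Delta$, and $\chi^{-1}\St(a)\subset W_a$ for each vertex $a$ of $\Delta$. Order the vertices of $K$ so that $\chi$ is nondecreasing. For distinct $\theta_0,\dots,\theta_m\in(0,1)$ put
$$
U_i=\phi^{-1}\chi^{-1}O_\Delta(\theta_i),\qquad V_i=\phi^{-1}O_K(\theta_i).
$$
Proposition~\ref{cover} gives $V_i\subset U_i$ and condition ii. It also shows that $U_i$ is a disjoint union of open sets, each contained in some $\phi^{-1}W_a$, and that $V_i$ is a disjoint union of open sets, each contained in some $N_t$. So sections $\tau_i$ and $\sigma_i$ exist.

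On each component of $V_i$ the sections $\rho\sigma_i$ and $\tau_i$ differ by a deck transformation. Prefixing a fixed loop $\omega$ to the paths $\gamma$ is a fiber-preserving self-map of $E_k$, and it covers the deck transformation $[\omega]\in\pi_1(P_kX)=\pi$. The components of $V_i$ are open, so we can correct $\sigma_i$ on each of them separately. This gives condition i.
\end{proof}

\begin{theorem}\label{main}
For every connected finite dimensional CW complex $X$ with fundamental group $\pi$ and every $k\ge1$,
\begin{align*}
\mathrm{(a)}\qquad\cat X&\le\frac{\dim X+k\cat_kX}{k+1},\\
\mathrm{(b)}\qquad\cat X&\le\frac{\dim X+\cd(\pi)+(k-1)\cat_kX}{k+1}.
\end{align*}
If $X$ is finite, then {\rm(b)} holds with $\hd(\pi)$ in place of $\cd(\pi)$.
\end{theorem}

\begin{proof}
Let $f:E\to E_k$ be the based path fibration. Its fibers are $(k-1)$-connected. Since $E$ is contractible, $\secat(p_kf)=\cat X$. So (a) follows from Theorem~\ref{secat}.

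To prove (b), let $n=\dim X$, let $d$ and $s$ be as in Lemma~\ref{nested}, and let
$$
m=\left\lfloor\frac{n+d+(k-1)s}{k+1}\right\rfloor.
$$
With the sets and sections of that lemma, put
$$
U_i^1=U_i,\qquad E_i^1=(\rho f)^{-1}(\tau_i(U_i)),
$$
$$
U_i^j=V_i,\qquad E_i^j=f^{-1}(\sigma_i(V_i))\qquad(2\le j\le k).
$$
These spaces are nested by condition i. The fibers of $\rho f$ are path connected, because $E$ is contractible and $\tilde X$ is simply connected. So $E_i^j\to U_i^j$ has $(j-1)$-connected fibers for all $j$. By condition ii, every point belongs to $U_i^j$ for at least
$$
(m+1-d)+(k-1)(m+1-s)\ge n-m
$$
pairs $(i,j)$. Lemma~\ref{join} gives $\cat X\le m$.
\end{proof}

The last assertion of the theorem has content, since Abels' finitely presented solvable group has $\hd(\pi)<\cd(\pi)$ \cite{Ab}, \cite{Kr}.

\begin{cor}
If $2\cat X=\dim X+\cd(\pi)-e$, then $\cat X=\cat_{e+2}X$. In particular, if $\cat X$ attains the bound $(\dim X+\cd(\pi))/2$, then it is detected in $P_2X$.
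\end{cor}

\begin{proof}
By \eqref{B}, $(e+1)(\cat X-\cat_{e+2}X)\le e$.
\end{proof}

\begin{cor}
If a map $X\to Y$ has $k$-connected homotopy fiber, $k\ge1$, then
$$
\cat X\le\frac{\dim X+\cd(\pi)+(k-1)\cat Y}{k+1}.
$$
\end{cor}

\begin{proof}
We have $P_kX\simeq P_kY$, so $\cat_kX\le\cat Y$.
\end{proof}

\section{Sharpness of the main result}

We construct a homology class that is represented by many different products of spheres. Each product bounds one of the numbers $\cat_k$. The first lemma lets us impose all these bounds on a single space. Coefficients are integral unless indicated.

\begin{lemma}\label{lift}
Let $Y_1,\dots,Y_r\to P$ be fibrations with $(b-1)$-connected fibers over a path connected space, $b\ge1$, and let $Y$ be their fiber product. If $N\le2b$ and $\zeta\in H_N(P)$ lifts to each $H_N(Y_i)$, then $\zeta$ lifts to $H_N(Y)$.
\end{lemma}

\begin{proof}
By induction we may take $r=2$. Let $J$ be the double mapping cylinder of $Y_1\leftarrow Y\to Y_2$. The homotopy fiber of $J\to P$ is the join of the two fibers, which is $2b$-connected. So $H_N(J)\to H_N(P)$ is an isomorphism, and the two lifts of $\zeta$ agree in $H_N(J)$. Now apply the Mayer-Vietoris sequence.
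\end{proof}

\begin{lemma}\label{model}
Let $q\in\{1,2\}$, and let $D_1,\dots,D_c$ be subsets of $\{1,\dots,e\}$, possibly empty, whose union is $\{1,\dots,e\}$. Put $N=qc+e$. There is a $(q-1)$-connected space $P$ of CW type, whose homotopy groups are finitely generated and vanish above degree $q+\max|D_i|$, with classes $z\in H^N(P)$ and $\zeta\in H_N(P)$ such that $\langle z,\zeta\rangle=1$ and the following hold.

i. If $S$ is paracompact and $g:S\to P$ has $\cat g<c$, then $g^*z=0$.

ii. For every partition $\{1,\dots,e\}=V_1\sqcup\dots\sqcup V_c$ with $V_i\subset D_i$, there is a map $\prod_iS^{q+|V_i|}\to P$ that takes the fundamental class to $\pm\zeta$.
\end{lemma}

\begin{proof}
Let $T_i=(S^1)^{D_i}$ and $F_i=S^q\wedge(T_i)_+$. The torus $T_i$ acts on $F_i$ and fixes the base point. Coordinate-wise multiplication is an epimorphism $\prod T_i\to T^e$. Its kernel $A$ is a torus, which is trivial if $e=0$. The map
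$$
F_1\wedge\dots\wedge F_c=S^{qc}\wedge\Big(\prod T_i\Big)_+\longrightarrow S^{qc}\wedge T^e_+\longrightarrow S^N,
$$
whose last arrow collapses onto the top cell, is $A$-invariant.

Let $G_i=SP^\infty F_i$ be the infinite symmetric product, so that $\pi_*(G_i)=\tilde H_*(F_i)$ \cite{DT}, and let $G=\prod G_i$. The multilinear extension of the above map is an $A$-invariant map
$$
\mu:G\to SP^\infty S^N=K(\Z,N).
$$
It sends a point to the base point whenever one of its coordinates is the base point. Let $P=EA\times_AG$, and let $z$ be the class defined by $\mu$. The claims about homotopy groups follow from the bundle $G\to P\to BA$.

i. A map $g$ determines a principal $A$-bundle $\hat S\to S$ and an equivariant map $\hat g:\hat S\to G$. The class $g^*z$ is given by the invariant map $\mu\hat g$. Suppose that $g$ is null-homotopic on each of the open sets $U_1,\dots,U_c$ covering $S$. The base point of $G$ is fixed by $A$. So by the covering homotopy theorem, the part of $\hat g$ over $U_i$ is equivariantly homotopic to the constant map at the base point.

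Shrink the cover to a closed cover $C_i\subset U_i$. Apply the $i$-th homotopy to the $i$-th coordinate only, stopping it at the time given by a function that equals $1$ on $C_i$ and has support in $U_i$. This deforms $\hat g$ equivariantly to a map whose $i$-th coordinate is the base point over $C_i$ for every $i$. Its composition with $\mu$ is constant. Hence $g^*z=0$.

ii. For $W\subset D_i$, let $a_i(W)\in\tilde H_{q+|W|}(F_i)$ be the $q$-fold suspension of the class of the subtorus $(S^1)^W$. This class is spherical, because $F_i$ is homotopy equivalent to a wedge of spheres. Let $F=\prod F_i$. For a partition $V$ put $a_V=a_1(V_1)\times\dots\times a_c(V_c)\in H_N(F)$, and let $\zeta_V$ be its image under $F\subset G\to P$. Since $\prod(S^1)^{V_i}\to T^e$ is an isomorphism, $\langle z,\zeta_V\rangle=\pm1$. It remains to show that $\zeta_V$ is independent of $V$ up to sign.

It suffices to consider partitions $V$ and $V'$ that differ by moving one element $t$ from the $i$-th set to the $j$-th. Let $a\in H_{N-1}(F)$ be the cross product obtained by omitting $t$. Let $R\subset A$ be the circle that acts by $u$ on the $t$-th coordinate of $T_i$ and by $u^{-1}$ on the $t$-th coordinate of $T_j$. The action $R\times F\to F$ takes $[R]\times a$ to $\pm a_V\pm a_{V'}$. Since $EA$ is contractible, the action and the projection $R\times F\to F$ become homotopic after composition with $F\to P$. The projection kills $[R]\times a$. Therefore $\zeta_V=\pm\zeta_{V'}$.
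\end{proof}

\begin{prop}\label{realize}
Let $q\in\{1,2\}$, and let $e$ and $\delta_q\ge\delta_{q+1}\ge\cdots$ be nonnegative integers with $(k+1-q)\delta_k\le e$ for all $k\ge q$. Let $c\ge3e+2+\sum_k\delta_k$, and put $c_k=c-\delta_k$. Then there is a $(q-1)$-connected complex $X$, finite if $q=2$, such that
$$
\dim X=qc+e,\qquad\cat X=c,\qquad\cat_kX=c_k\quad(k\ge q).
$$
Moreover, for every $k\ge q$ there is a map $g$ from $X$ to a space with no homotopy above degree $k$, carrying a class $z$ that has property i of Lemma~\ref{model} with $c_k$ in place of $c$, such that $g^*z$ takes the value $1$ on some homology class.
\end{prop}

\begin{proof}
Note that $\delta_q\le e$, and that $\delta_k=0$ for $k\ge e+q$. For each $\ell$ with $q\le\ell\le e+q$ we construct a $(q-1)$-connected complex $X_\ell$ of dimension at most $qc+e$ with
\begin{equation}\label{upper}
\cat X_\ell\le c_\ell,\qquad\cat_kX_\ell\le c_k\quad(q\le k\le\ell),
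\end{equation}
together with a map $g$ as in the last assertion for $k=\ell$. For $\ell=q$ we take $X_q=(S^q)^{c_q}$ and the map given by Lemma~\ref{model} with $e=0$.

Let $\ell>q$. We apply Lemma~\ref{model} to a family of $c_\ell$ sets $D_i$, which consists of
\begin{itemize}
\item the $e$ singletons;
\item for each $k$ with $q\le k<\ell$, a collection of $\delta_k$ pairwise disjoint sets of cardinality $k+1-q$;
\item as many empty sets as are needed.
\end{itemize}
This is possible because $(k+1-q)\delta_k\le e$ and $c_\ell\ge e+\sum\delta_k$. We obtain $P$, $z$ and $\zeta$, where $N=qc_\ell+e$ and $P$ has no homotopy above degree $\ell$.

For $q\le k\le\ell$, let $Y_k\to P$ be the fiber-wise join of $c_k+1$ copies of the pull-back of the path fibration over $P_kP$. A map from a complex to $P$ lifts to $Y_k$ if and only if its composition with $P\to P_kP$ has category at most $c_k$. The fiber of $Y_k$ is $(q(c_k+1)-2)$-connected. In particular it is $(b-1)$-connected, where $b=qc_q$.

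We claim that $\zeta$ lifts to every $H_N(Y_k)$. For $k=\ell$ this holds because $\pm\zeta$ is represented by a product of $c_\ell$ spheres. For $k<\ell$ we use the partition formed by the $\delta_k$ sets chosen for $k$ and by singletons. It represents $\pm\zeta$ by a product of $c_\ell$ spheres, at least $\delta_k$ of which have dimension $k+1$. Up to homotopy, the map from this product to $P_kP$ factors through the product of the other $c_\ell-\delta_k\le c_k$ spheres. So it has category at most $c_k$, and the claim follows.

Since $c\ge3e+2$ and $c_q\ge c-e$, we have $e+q<b\le N\le2b$. By Lemma~\ref{lift}, $\zeta$ lifts to the fiber product $Y$ of $Y_q,\dots,Y_\ell$. Let $X_\ell$ be the $N$-skeleton of a CW approximation of $Y$, and let $g:X_\ell\to P$ be the natural map. For $q=2$ the space $Y$ is simply connected with finitely generated homotopy groups, so we can take $X_\ell$ finite. The class $\zeta$ lifts to $H_N(X_\ell)$, so $g$ is as required.

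The map $g$ induces isomorphisms of homotopy groups in degrees at most $e+q$, and it lifts to every $Y_k$. Hence $\cat_kX_\ell\le c_k$ for $q\le k\le\ell$, and $\cat_{e+q}X_\ell=\cat g\le c_\ell$. Now apply Theorem~\ref{main} with $k=e+q$, using (a) if $q=1$ and (b) if $q=2$. It gives
$$
\cat X_\ell\le\frac{qc_\ell+e+(e+1)c_\ell}{e+q+1}<c_\ell+1.
$$
This proves \eqref{upper}.

Let $X=\bigvee_\ell X_\ell$. The summand $X_{e+q}$ has dimension $qc+e$. The category of a map defined on a wedge is the maximum of the categories of its restrictions. So \eqref{upper} gives $\cat X\le c$ and $\cat_kX\le c_k$ for all $k\ge q$. Given $k$, put $\ell=\min\{k,e+q\}$, so that $c_\ell=c_k$. The composition $X\to X_\ell\to P$ has the properties stated in the last assertion. It has category at least $c_k$ and factors through $P_kX$. Thus $\cat_kX=c_k$ for all $k\ge q$, and $\cat X=c$.
\end{proof}

\begin{theorem}\label{converse}
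Let $e\ge0$ be an integer.

{\rm(a)} Let $\delta_1\ge\delta_2\ge\cdots$ be nonnegative integers. There is a complex $X$ with
$$
\dim X-\cat X=e,\qquad\cat X-\cat_kX=\delta_k\quad(k\ge1)
$$
if and only if $k\delta_k\le e$ for all $k\ge1$.

{\rm(b)} Let $\pi$ be a group with $d=\cd(\pi)<\infty$, and let $\delta_2\ge\delta_3\ge\cdots$ be nonnegative integers. There is a complex $X$ with $\pi_1(X)=\pi$ and
$$
\dim X+d-2\cat X=e,\qquad\cat X-\cat_kX=\delta_k\quad(k\ge2)
$$
if and only if $(k-1)\delta_k\le e$ for all $k\ge2$. The same is true for finite complexes, with $\pi$ finitely presented and $d=\hd(\pi)<\infty$.

When these conditions hold, $\cat X$ can be any sufficiently large integer.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem~\ref{main}. Sufficiency in (a) is Proposition~\ref{realize} with $q=1$.

For (b) we first choose a $d$-dimensional subcomplex $L\subset B\pi$ with $\pi_1(L)=\pi$, and a class $\beta\in H^d(\pi;M)$ that is nonzero on $L$. If $d\le1$, we take $L=B\pi$ to be a point or a graph. If $d=\cd(\pi)\ge2$, we take the $d$-skeleton and any nonzero class. If $d=\hd(\pi)\ge2$, we choose $B\pi$ with finite $2$-skeleton and a cycle that is nonzero in some $H_d(\pi;M')$. We let $L$ be a finite $d$-dimensional subcomplex containing the $2$-skeleton and supporting this cycle. Then $\beta$ exists with $M=\Hom(M',\Q/\Z)$, because $H^d(\pi;M)=\Hom(H_d(\pi;M'),\Q/\Z)$.

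Let $X'$ be the complex of Proposition~\ref{realize} with $q=2$, and put $X=L\times X'$. Then $\dim X=d+2c+e$. The product inequality for category gives $\cat X\le d+c$ and $\cat_kX\le d+c_k$. It remains to show that $\cat_kX\ge d+c_k$ for $k\ge2$.

Let $g:X'\to P$ and $z$ be given by the last assertion of Proposition~\ref{realize}. The product map $h:X\to B\pi\times P$ factors through $P_kX$. Suppose that $X$ is covered by $d+c_k$ open sets on which $h$ is null-homotopic. Let $U$ be the union of $d$ of them and $U'$ the union of the rest.

As in the proof of Lemma~\ref{nested}, the map $U\to B\pi$ factors up to homotopy through a $(d-1)$-dimensional complex. So $\beta$ vanishes on $U$. The class $z$ vanishes on $U'$ by property i. Therefore $\beta|_L\times g^*z=0$. But the slant product of this class with a homology class on which $g^*z$ takes the value $1$ is $\pm\beta|_L\ne0$. This contradiction shows that $\cat_kX\ge\cat h\ge d+c_k$.
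\end{proof}

\begin{remark}
The choice $\delta_k=\lfloor e/k\rfloor$ in (a) shows that $\sum_k(\cat X-\cat_kX)$ can have order $e\log e$, where $e=\dim X-\cat X$. The case $e=2$, $\delta_1=2$, $\delta_2=1$ shows that $\cd(\pi)$ cannot be replaced by $\cat u_X$ in Theorem~\ref{main}(b). Indeed, for $k=2$ that inequality would read $\delta_1+\delta_2\le e$.

Theorem~\ref{converse} determines all possible differences. It does not determine the least value of $\cat X$ at which a given sequence of differences occurs, and we leave this open.
\end{remark}

Finally, let $h(X)$ be the largest $i$ for which the $i$-th power of the Berstein-Schwarz class in $H^1(X;I(\pi))$ is nonzero, where $I(\pi)$ is the augmentation ideal. Then $h(X)\le\cat u_X$. The inequality $\cat X\le(\dim X+h(X))/2$ would be a purely cohomological strengthening of \eqref{old}, but it is false. The use of the Hopf map $\eta$ to separate the category of a map from its cohomological dimension follows the example of Dranishnikov and Kuanyshov \cite{DK}, which is based on one of Bolotov.

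\begin{prop}
For every $N\ge5$ there is a finite complex $X$ with $\pi_1(X)=\Z^N$, $\dim X=N+1$, $h(X)\le N-2$ and $\cat X\ge N$.
\end{prop}

\begin{proof}
Let $A\subset B$ be the skeleta of dimensions $N-2$ and $N-1$ of the torus $T^N$. Let $\sigma_i\in\pi_{N-1}(B,A)$ be the characteristic maps of the $(N-1)$-cells, and let $\phi\in\pi_{N-1}(B)$ be the attaching map of the top cell. The image of $\phi$ in $\pi_{N-1}(B,A)$ is $\sum a_i\sigma_i$, with all $a_i$ in the augmentation ideal.

Attach $N$-cells $e_i$ to $A$ along $\partial\sigma_i\circ\eta$ to obtain a complex $X_0$. The cone on $\eta$ defines a map $g:X_0\to B$ that extends the identity of $A$. Since $\eta$ is a suspension, the element $\sum a_ie_i\in\pi_N(X_0,A)$ has boundary $(\sum a_i\partial\sigma_i)\circ\eta=0$. So it comes from some $\psi\in\pi_N(X_0)$.

The elements $g\psi$ and $\phi\eta$ have the same image in $\pi_N(B,A)$. The map $\pi_N(A)\to\pi_N(B)$ is zero, because $\tilde A$ is contractible in the $(N-2)$-connected space $\tilde B$. Hence $g\psi=\phi\eta$. So $g$ extends to a map $u$ from $X=X_0\cup_\psi e^{N+1}$ to $T^N$, whose composition with the collapse $T^N\to S^N$ is $X\to S^{N+1}\xrightarrow{\eta}S^N$.

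If this composition were null-homotopic, the Puppe sequence would give $\eta=w\circ\Sigma\psi$ for some $w:\Sigma X_0\to S^N$. As $\dim\Sigma A<N$, the map $w$ factors up to homotopy through $\Sigma(X_0/A)$. But $\psi$ is null-homotopic in $X_0/A$, since the $a_i$ have zero augmentation. This would give $\eta=0$, a contradiction.

Thus $u$ cannot be deformed into $B$, and $\cat X\ge\cat u\ge N$. Since $X$ has no cells of dimension $N-1$, we have $h(X)\le N-2$.
\end{proof}

\end{document}
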